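# Hard-core STIT tessellations in equilibrium: An exact solution and a crystallisation transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use the planar STIT tessellation as the reference measure of a Gibbs model. The model has an activity per cell, a length energy, an angle energy and a hard core, which requires every side of every cell to be touched from within by a unit disc. It is invariant under rigid motions. We compute its pressure exactly for all values of the parameters. There is a phase transition at an explicit critical activity, and it is of first order when the length energy is positive. Below this activity, the thermodynamic limit contains no cuts. Above it, every limit consists of parallel infinite lines at distance exactly two, joined by independent renewal processes of cross cuts. Both rotation and translation symmetry are therefore broken. The ordered states are branching random tessellations with a common division kernel. The main tool is a Cauchy–Schwarz inequality between two dynamic representations, obtained by sweeping the window in opposite directions.

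## 1. Introduction

STIT tessellations, introduced by Nagel and Weiß [11], arise when cells split repeatedly and independently along random lines. They are the basic tractable model for crack patterns and other hierarchical cell structures. Their cells vary widely in size and shape, however, so realistic models need an interaction. A hard core that excludes small cells is among the first examples suggested in [16].

Georgii, Schreiber and Thäle [7] proposed to treat the STIT tessellation as the ideal gas of a Gibbsian theory. They studied branching random tessellations (BRTs), whose cells split according to a division kernel. For a class of kernels called moderate, they proved a variational principle and an existence theorem. Their theory does not cover the natural start from the degenerate tessellation, whose only cell is the whole space. Moreover, their only example of a phase transition uses a kernel that inspects the tessellation at infinity, and they ask for examples of bounded range.

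In this paper we take the analogy with the ideal gas literally. We run the STIT process in a large window, starting from a single cell, and reweight it by a Boltzmann factor. The energy counts cells, lengths and angles, as is customary for Gibbsian T-tessellations [9]. The hard core says that all cuts can be widened into roads of width two whose junctions do not overlap. The resulting measure is a BRT in which the division rule of a cell depends only on that cell and on time.

We obtain three results.

- The pressure exists and is given by an explicit formula, for all values of the parameters. It is not analytic at an explicit critical activity $z_c$. For the pure hard-core model, $z_c=1$.
- For $z<z_c$, the thermodynamic limit is the degenerate tessellation. For every $z>z_c$, all limits are mixtures of explicit *striped states*, which contain a periodic family of parallel infinite lines. The interaction prescribes neither a direction nor a lattice.
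- The striped states form a continuum of mutually singular BRTs with one division kernel. If the time horizon is long enough, they all stay degenerate for a positive time and then break into strips at a single instant.

The proofs rest on two observations. First, a STIT tessellation whose segments carry their ages can be generated by sweeping a line across the window. Each segment is then born at one of its ends, and the opposite sweep uses the other end. Second, the Gibbs weight is bounded by the geometric mean of two such sweep densities, times the exponential of a multiple of the area. This bounds the partition function, and strips attain the bound to leading order.

Sweep representations go back to the polygonal Markov fields of Arak and Surgailis [2, 3], and the one-dimensional model that appears in our answer is a marked Tonks gas [17]. Phase transitions that break a finite colour symmetry are known for polygonal fields [12, 15] and for Delaunay tessellations [1]. Cell division processes on the whole space are constructed in [10, 16], and [16] proves uniqueness for regular shape-driven kernels. For the Gibbsian T-tessellations of [9], even the passage to the whole plane is left open there. In the plane, rotation symmetry is broken in the models of [5, 6], which build in a local lattice structure. By contrast, translation symmetry is conserved for hard discs and many other planar particle systems [13]. Our ordered phase is closest in spirit to the columnar phase of hard squares on $\mathbb Z^2$ at high activity [8], where the broken symmetries are discrete. We are not aware of a published Gibbsian tessellation model whose pressure is known on both sides of a phase transition.

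Section 2 defines the model and the striped states. Section 3 states the results, and Section 4 contains the proofs.

## 2. Preliminaries

### 2.1. Histories and the STIT measure

We write $|\cdot|$ for the area of a polygon or the length of a segment, and $\operatorname{per}$ for the perimeter. Let $\Lambda$ be the motion-invariant measure on lines in $\mathbb R^2$, normalised so that the lines hitting a convex polygon $c$ have measure $\operatorname{per}(c)$. If a line $H$ crosses a fixed line at position $x$ and makes the angle $\alpha\in(-\pi/2,\pi/2)$ with its normal, then
$$\Lambda(dH)=\cos\alpha\,dx\,d\alpha. \tag{2.1}$$

Fix a time horizon $t>0$ and a convex polygon $W$. The STIT process starts with the single cell $W$. Each cell is divided, independently of the others, by lines $H$ hitting it at rate $\Lambda(dH)$. The chord that divides a *mother* cell $c$ into its *daughters* $c^\pm$ is called a *cut*. We denote its length by $\ell$. A cut made at time $u$ has *age* $\sigma=t-u$, and the sides of $W$ are given the age $t$.

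The two ends of a cut are its *junctions*. Almost surely, each junction lies in the relative interior of an older cut or of a side of $W$, which we call its *host*. The *angle* $\alpha$ of a junction is the angle between the cut and the normal of the host.

A *history* $\omega$ is the collection of all cuts with their ages. Equivalently, it is a finite set of noncrossing aged segments, each end of which lies on an older host. The cells present at time $t$ are called *final*. Their number $N$ exceeds the number of cuts by one.

Define a measure $\mathbf M$ on histories as follows. Choose $k$ aged lines according to $(\Lambda\otimes d\sigma)^{\otimes k}/k!$, sum over all histories with one cut on each of these lines, and sum over $k\ge0$. A cut raises the total perimeter of the cells by $2\ell$. The STIT law $\mathbf\Pi_{W,t}$ is therefore given by
$$d\mathbf\Pi_{W,t}=\exp\Big[-t\operatorname{per}(W)-\sum_{\rm cuts}2\sigma\ell\Big]\,d\mathbf M. \tag{2.2}$$

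### 2.2. The hard core

**Definition 2.1.** A convex polygon $c$ is *admissible* if each of its sides is touched by a closed unit disc contained in $c$. A history is admissible if all its final cells are.

The *core* $K(c)$ is the set of centres of the unit discs in $c$. For a side $F$ of an admissible polygon, the centres of the discs touching $F$ form an *edge* $e_F$ of the core, possibly a single point. The cut or window side containing $F$ is called the host of $e_F$, and $\sigma_F$ is its age.

Let $Q_F$ be the rectangle of width one between $e_F$ and $F$. These rectangles and the core have disjoint interiors. Writing $|K(c)|$ for the area of the core, we thus have
$$|K(c)|+\sum_F|e_F|\le|c|,\qquad |c|\ge\pi,\qquad \operatorname{per}(c)\le2|c|. \tag{2.3}$$
The last two bounds hold because $c$ contains a unit disc.

**Remark 2.2.** (a) If a polygon is tiled by admissible cells, each of its sides contains a side of one of them. A convex polygon tiled in this way is therefore admissible. In particular, every history contained in an admissible history is admissible.

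(b) The *slab* of a line is its open unit neighbourhood. Let a cut of an admissible cell $c$ end on the sides $F_1,F_2$, with angles $\alpha_1,\alpha_2$. Both daughters are admissible if and only if both $e_{F_1}$ and $e_{F_2}$ cross the slab completely. Indeed, this condition says that both parts of $F_1$ and both parts of $F_2$ are touched by suitable discs. The other sides then keep their core edges, and the discs centred where $e_{F_1}$ leaves the slab touch the cut.

In this case the slab removes a trapezoid from $K(c)$ and leaves the cores of the daughters. The two legs of the trapezoid lie in $e_{F_1}$ and $e_{F_2}$. We call them the *rods* of the cut. Their lengths are $2\sec\alpha_1$ and $2\sec\alpha_2$. If $\ell_+$ and $\ell_-$ are the lengths of the two bases, then the trapezoid has area $\ell_++\ell_-$, and
$$\ell=\tfrac12(\ell_++\ell_-)+\sec\alpha_1+\sec\alpha_2. \tag{2.4}$$

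(c) Suppose that all edges of $K(W)$ have positive length. For $\mathbf M$-almost every admissible history, the same is then true of the cores of all cells. Indeed, a degenerate edge requires three lines to touch one unit circle. We discard such null sets without further comment.

### 2.3. The Gibbs measures

Fix an activity $z>0$ and a length coefficient $\beta\ge0$. Fix also an angle energy $V:[-\pi/2,\pi/2]\to[0,\infty)$ that is even, Lipschitz and nondecreasing in $|\alpha|$. Set
$$w(\omega)=z^N\exp\Big[-\beta\sum_{\rm cuts}\ell-\sum_{\rm junctions}V(\alpha)\Big]\mathbf 1\{\omega\text{ is admissible}\}.$$
The partition function is $Z_t(W)=\int w\,d\mathbf\Pi_{W,t}$. For admissible $W$, the Gibbs measure is
$$\mathbf G_{W,t}=Z_t(W)^{-1}\,w\,\mathbf\Pi_{W,t}.$$
The *pure hard-core model* is the case $\beta=0$, $V=0$.

### 2.4. Hard rods and striped states

Consider a strip of width two. A cut across it with angle $\alpha$ has length $2\sec\alpha$, and its two rods coincide with an interval of that length on the midline. By (2.1) and (2.2), cuts younger than $s$ have the intensity $dx\,\mu_s(d\alpha,d\sigma)$, where
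$$\mu_s(d\alpha,d\sigma)=z\,e^{-2V(\alpha)-2(\beta+2\sigma)\sec\alpha}\cos\alpha\,d\alpha\,\mathbf 1_{(0,s)}(\sigma)\,d\sigma .$$
The *hard-rod gas* in an interval $J$ is the Poisson process with this intensity, conditioned on the rods being disjoint and contained in $J$. For $|J|=D$, its partition function is
$$\Xi_s(D)=\sum_{k\ge0}\frac1{k!}\int\Big(D-\sum_{i=1}^k2\sec\alpha_i\Big)_+^k\,d\mu_s^{\otimes k}.$$

For $x\ge0$, put
$$\phi(x)=\int_{-\pi/2}^{\pi/2}e^{-2V(\alpha)-2x\sec\alpha}\cos\alpha\,d\alpha .$$
Let $q(s)$ be the unique nonnegative solution of
$$q=\int e^{-2q\sec\alpha}\,d\mu_s=z\int_0^s\phi(q+\beta+2\sigma)\,d\sigma, \tag{2.5}$$
and define
$$f(s)=\tfrac12q(s)-s-\tfrac12\beta. \tag{2.6}$$
Informally, $q(s)/2$ is the pressure per unit area of the rods in a stack of strips, and $s+\beta/2$ is the cost of the lines that bound the strips.

**Lemma 2.3.** *There is an $s^*\ge0$ such that $f$ increases strictly on $[0,s^*]$ and decreases strictly on $[s^*,\infty)$.*

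We set
$$\tau=\min(t,s^*),\qquad p=\max(0,f(\tau)). \tag{2.7}$$
Since $f(0)\le0$, the inequality $p>0$ implies $\tau>0$.

In this case, the *stationary rod process* is the stationary alternating renewal process of gaps and rods with the following laws. The gaps are exponential with rate $q(\tau)$. The marks $(\alpha,\sigma)$ of the rods have the law $q(\tau)^{-1}e^{-2q(\tau)\sec\alpha}\mu_\tau$.

**Definition 2.4.** Let $p>0$, $\theta\in[0,\pi)$ and $y\in\mathbb R/2\mathbb Z$. Draw the lines of direction $\theta$ whose signed distances from the origin lie in $y+2\mathbb Z$, and give them the age $\tau$. In each of the resulting strips, place cross cuts according to an independent stationary rod process. The law of this configuration is the *striped state* $\mathbf S_{\theta,y}$. Its average over $y$ is denoted by $\mathbf S_\theta$.

We regard configurations in the plane as locally finite counting measures on the space of pairs (nonempty closed set, age). Closed sets carry the Fell topology, and counting measures the vague topology; see [14]. Thus convergence means local convergence of the individual cuts and their ages, and long cuts may converge to lines.

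## 3. Results

We fix a convex polygon $W$ and set $W_n=nW$ and $\mathbf G_n=\mathbf G_{W_n,t}$. We always take $n$ so large that all edges of $K(W_n)$ have positive length. Constants may depend on $W,t,z,\beta$ and $V$.

### 3.1. The pressure

Define
$$z_c=\inf_{0<s\le t}\frac{2s+\beta}{\int_0^s\phi(2s+2\beta+2\sigma)\,d\sigma}. \tag{3.1}$$

**Theorem 3.1.** *For all values of the parameters, there is a constant $C$ such that, for large $n$,*
$$p|W_n|-Cn\log n\le\log Z_t(W_n)\le p|W_n|+Cn .$$
*The pressure is therefore the number $p$ in (2.7). It vanishes for $z\le z_c$ and is positive for $z>z_c$. If $\beta>0$, its right derivative with respect to $z$ at $z_c$ is positive.*

For $\beta>0$, the cell density $z\,\partial_zp$ thus jumps at $z_c$. For $\beta=0$, we have $z_c=2/\phi(0)$. In the pure hard-core model this gives $z_c=1$ for every $t$. In other words, the STIT tessellation conditioned on the hard core lies exactly at the critical point.

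### 3.2. The thermodynamic limits

Let $\omega$ have the law $\mathbf G_n$, and let $X_n$ be an independent uniform point of $W_n$. Write $\mathbf P_n$ for the law of the shifted history $\omega-X_n$.

**Theorem 3.2.**

(a) *If $z<z_c$, then $\mathbf P_n$ converges weakly to the point mass at the configuration without cuts.*

(b) *If $z>z_c$, then $(\mathbf P_n)$ is relatively compact. Every limit point has the form $\int\mathbf S_\theta\,m(d\theta)$ for some probability measure $m$ on $[0,\pi)$.*

Each $\mathbf S_\theta$ is ergodic under translations. Indeed, translations along the lines act in a mixing way under $\mathbf S_{\theta,y}$, and the remaining translations act transitively on $y$. Part (b) therefore gives the ergodic decomposition of every limit. No ergodic component is isotropic, and each has perfect periodic order across the lines. This is compatible with [13], because an infinite straight line is a rigid object with no counterpart among point particles.

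### 3.3. Division kernels and nonuniqueness

For an admissible cell $c$ and a time $u<t$, define
$$\Phi(u,c,dH)=e^{-\beta\ell-V(\alpha_1)-V(\alpha_2)}\,\frac{Z_{t-u}(c^+)\,Z_{t-u}(c^-)}{Z_{t-u}(c)}\,\Lambda(dH), \tag{3.2}$$
where $H$ ranges over the lines hitting $c$. This kernel is covariant under rigid motions. It depends neither on the window nor on the other cells.

**Corollary 3.3.** *Under $\mathbf G_n$, the cells divide independently with rates $\Phi$, starting from the single cell $W_n$. If $z>z_c$, the same rates govern each $\mathbf S_{\theta,y}$ at all times $u>t-\tau$, when all cells are bounded. If in addition $t>s^*$, then each $\mathbf S_{\theta,y}$ is the degenerate tessellation at all times $u<t-s^*$. These states are mutually singular.*

**Remark 3.4.** The kernel (3.2) has range zero, but it is not moderate in the sense of [7], and it is defined only for bounded cells. The infinite lines arise as limits of its action on large windows. The corollary thus concerns the degenerate start, and makes no claim about moderate kernels with bounded initial cells. We do not identify the limits at $z=z_c$, nor the measure $m$, which may depend on the shape of $W$. Our method is specific to the plane.

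## 4. Proofs

"With high probability" means with probability tending to one as $n\to\infty$. The values of the constants $C$ and $c_0>0$ may change from line to line.

### 4.1. The one-dimensional model

*Proof of Lemma 2.3.* The ratio $-\phi'(x)/\phi(x)$ is the mean of $2\sec\alpha$ under the weight $e^{-2V(\alpha)-2x\sec\alpha}\cos\alpha$. Under the weight $\cos\alpha$ this mean equals $\pi$, and a factor that is nonincreasing in $|\alpha|$ can only lower it. Hence
$$2\phi\le-\phi'\le\pi\phi .$$
Write $\phi_1=\phi(q+\beta)$ and $\phi_2=\phi(q+\beta+2s)$, where $q=q(s)$. Differentiating (2.5) gives
$$q'=\frac{z\phi_2}{1+z(\phi_1-\phi_2)/2}.$$
So $f'$ has the sign of $\chi=2\phi_2-\phi_1-2/z$. At a zero of $\chi$ we have $q'=2$ and $2\phi_2>\phi_1$, and therefore
$$\chi'=8\phi'(q+\beta+2s)-2\phi'(q+\beta)\le-16\phi_2+2\pi\phi_1<0 .$$
Thus $\chi$ has at most one zero, and it is negative beyond that zero. Finally, $q$ is bounded, so $f(s)\to-\infty$ as $s\to\infty$. ∎

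**Lemma 4.1.** *Let $p>0$. Then $\inf_{D\ge0}e^{-q(\tau)D}\,\Xi_\tau(D)>0$. As $a\to-\infty$ and $b\to\infty$, the hard-rod gas in $(a,b)$ with marks $\mu_\tau$ converges to the stationary rod process, locally in total variation.*

*Proof.* Start the renewal process of Section 2.4 with a gap at $a$. Let $h(D)$ be the probability that $a+D$ lies in a gap. Multiplying the densities of the gaps and rods shows that $h(D)=e^{-q(\tau)D}\,\Xi_\tau(D)$. It also shows that conditioning on this event gives the hard-rod gas in $(a,a+D)$.

The cycle length has a density and a finite mean. The process therefore converges in total variation to its stationary version [4, Chapter VI], and $h(D)$ has a positive limit. Since also $h(D)\ge e^{-q(\tau)D}$, the first claim follows.

Now consider the rods meeting $[-R,R]$. Let $v$ be the larger of $R$ and the right end of the last such rod. Conditioning on $b$ lying in a gap multiplies their law by $\mathbf 1\{v\le b\}\,h(b-v)/h(b-a)$. This factor is bounded and tends to one. ∎

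### 4.2. Two sweeps

In the next lemma, the sides of the window may have different ages. As always, a cut must be younger than both its hosts.

**Lemma 4.2.** *Let $U$ be an admissible polygon whose core edges have positive length and whose sides have ages in $(0,t]$. Let $\rho\ge q$ be a measurable function on $[0,t]$. For a junction or a core edge, write $\rho$ for the value of this function at the age of the host. Then*
$$\int\prod_{\rm cuts}z\prod_{\rm junctions}e^{-V(\alpha)-(\rho+\beta+2\sigma)\sec\alpha}\prod_e e^{-\rho|e|/2}\,d\mathbf M\le1. \tag{4.1}$$
*Here the integral runs over the admissible histories in $U$, the age $\sigma$ is that of the cut ending at the junction, and $e$ runs over the edges of the final cores.*

*The same bound holds if we integrate only over histories with all junctions on $\partial U$, and let $e$ run only over edges whose host is a side of $U$.*

*Proof. Step 1: Births.* Choose coordinates in which no side of $U$ is horizontal. Almost everywhere, no cut is horizontal either. Let $b$ be the lowest corner of the trapezoid of a cut. Both bases of the trapezoid are parallel to the cut, so $b$ is the lower end of the rod at the lower junction. We call $b$ the *birth point* of the cut, and encode the cut by the triple $(b,H,\sigma)$. Listing these triples by increasing height of $b$ gives a list that determines the history.

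Any finite list of triples defines a family of disjoint convex *pieces*. Start with $K(U)$ and go through the triples in order of decreasing age. For each triple, remove the slab of $H$ from the piece containing $b$, if there is one. Every edge of a piece inherits a host and its age. For the full list of an admissible history, the pieces are the final cores.

*Step 2: The past determines the cores below the sweep line.* Take an admissible history with birth heights $y_1<\dots<y_k$, and put $y_{k+1}=\infty$. We claim that the pieces of the first $j$ triples agree with the final cores in the open half-plane $\mathcal H$ below $y_{j+1}$.

To see this, run both constructions in order of decreasing age, and compare the nonempty traces of their pieces on $\mathcal H$. A cut among the first $j$ has its birth point in $\mathcal H$. It therefore acts on the same trace, in the same way, in both constructions.

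The trapezoid of any other cut misses $\mathcal H$. The trace of its mother's core is convex and misses the slab, so it lies on one side of the slab. Such a cut leaves the family of nonempty traces unchanged. The claim follows by induction.

By Remark 2.2(b) and (c), the next birth point is the upper end of an edge of a final core. By the claim, it lies on an edge of a piece of the first $j$ triples, with the correct host.

*Step 3: A random list.* Let a horizontal line move upwards. At each height, consider the pieces of the list produced so far. On an edge whose host has age $s$, let births occur with intensity
$$dx\;e^{-2\rho(s)\sec\alpha}\,\mu_s(d\alpha,d\sigma). \tag{4.2}$$
Here $dx$ is length along the edge, and $\alpha$ is restricted to the directions that point into the piece and upwards. The new line $H$ has direction $\alpha$, and is placed so that the birth point is the lower end of its rod. Let $\lambda_e^+$ be the total intensity per unit length of the edge $e$.

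These intensities define a random list in the usual way. The density of a finite list is the product of the intensities at its births, times the exponential of minus the integrated total intensity. The finite lists have total mass at most one.

By (2.1), the element $\cos\alpha\,dx\,d\alpha\,d\sigma$ in (4.2) equals $\Lambda(dH)\,d\sigma$. The encoding of Step 1 is injective and preserves the set of aged lines, so on admissible histories the underlying measure is $\mathbf M$. By Step 2, the integrated total intensity is $\sum_e\lambda_e^+|e|$, where $e$ runs over the edges of the final cores. The density of an admissible history is therefore
$$g^+=\prod_{\text{lower junctions}}z\,e^{-2V(\alpha)-2(\rho+\beta+2\sigma)\sec\alpha}\ \prod_e e^{-\lambda_e^+|e|},$$
and $\int g^+\,d\mathbf M\le1$.

*Step 4: Cauchy–Schwarz.* The downward sweep gives a density $g^-$ of the same form, with upper junctions and rates $\lambda_e^-$. Almost every direction into a piece points either upwards or downwards. If the host of $e$ has age $s$, then (2.5) and $\rho\ge q$ give
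$$\lambda_e^++\lambda_e^-=\int e^{-2\rho(s)\sec\alpha}\,d\mu_s\le q(s)\le\rho(s).$$
The integrand in (4.1) is thus at most $\sqrt{g^+g^-}$, whose integral is at most one.

For the last assertion, repeat the argument with intensity zero on all edges hosted by cuts. ∎

We record two consequences.

**Proposition 4.3.** *If $U$ is as in Lemma 4.2, with all sides of age $t$, then*
$$\int w\,\exp\Big[p\sum_{c\text{ final}}|K(c)|\Big]\,d\mathbf\Pi_{U,t}\le z\exp\big[p|U|+\tfrac12\beta\operatorname{per}(U)\big]. \tag{4.3}$$

*Proof.* Take $\rho(s)=2p+2s+\beta$. Then $\rho\ge q$ on $[0,t]$, because $p\ge f$ there. For an admissible cell, put
$$\Theta(c)=p|K(c)|+\tfrac12\sum_F\rho(\sigma_F)|e_F| .$$
Consider a cut of age $\sigma$, and let $\rho_1,\rho_2$ be the values of $\rho$ for its hosts. By Remark 2.2(b),
$$\Theta(c)-\Theta(c^+)-\Theta(c^-)=\rho_1\sec\alpha_1+\rho_2\sec\alpha_2-(\sigma+\tfrac12\beta)(\ell_++\ell_-).$$
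Using (2.4), we can rewrite this as
$$(2\sigma+\beta)\ell+\Theta(c)-\Theta(c^+)-\Theta(c^-)=\sum_{i=1,2}(\rho_i+\beta+2\sigma)\sec\alpha_i .$$
Sum this identity over all cuts; the terms in $\Theta$ telescope. By (2.2), the $\mathbf M$-density of the integrand in (4.3) then equals the integrand of (4.1) times $z\,e^{\Theta(U)-t\operatorname{per}(U)}$. Finally, (2.3) gives
$$\Theta(U)\le p|U|+(t+\tfrac12\beta)\operatorname{per}(U).$$
Lemma 4.2 completes the proof. ∎

**Proposition 4.4.** *Let $U$ be as in Lemma 4.2. Integrating over the admissible histories with all junctions on $\partial U$, we have*
$$\int\prod_{\rm cuts}z\,e^{-(2\sigma+\beta)\ell-V(\alpha_1)-V(\alpha_2)}\,d\mathbf M\le\exp\Big[\tfrac12\sum_Fq(\sigma_F)|e_F|\Big],$$
*where $F$ runs over the sides of $U$.*

*Proof.* Take $\rho=q$ in the last assertion of Lemma 4.2. By (2.4), we have $\ell\ge\sec\alpha_1+\sec\alpha_2$. Moreover, each $e_F$ is partitioned into rods, of lengths $2\sec\alpha$, and edges of final cores. The integrand is therefore at most the right-hand side times the integrand of that lemma. ∎

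### 4.3. The pressure

*Proof of Theorem 3.1.* The upper bound follows from (4.3). The history without cuts gives $Z_t(W_n)\ge z\,e^{-t\operatorname{per}(W_n)}$, which settles the case $p=0$. So assume $p>0$.

*Step 1: Making strips.* Choose coordinates in which no side of $W$ is horizontal. Put $\varepsilon=1/n$ and $y_j=(2+4\varepsilon)j$. Call $j$ *regular* if $[y_j-2,y_j+2]$ lies in the range of heights of $K(W_n)$ and contains the height of none of its vertices.

Consider the lines that stay within vertical distance $\varepsilon/2$ of $y_j$ over the horizontal range of $W_n$. They have $\Lambda$-measure at least $c_0n^{-3}$. Let $E$ be the event that one such cut is made for each regular $j$ during the time interval $[t-\tau,t-\tau+\varepsilon]$, and that no other cut is made up to the end of this interval.

There are $O(n)$ of these cuts, and their total length is $L=|W_n|/2+O(n)$. Hence $\mathbf\Pi_{W_n,t}(E)\ge e^{-Cn\log n}$. By Remark 2.2(b), the resulting cells are admissible. With $s=\tau-\varepsilon$, the branching property gives
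$$Z_t(W_n)\ge e^{-Cn\log n-\beta|W_n|/2}\,\inf_E\prod_cZ_s(c). \tag{4.4}$$

*Step 2: Filling the strips.* All but $O(1)$ of these cells lie between two regular lines with consecutive indices. Such a cell lies within distance $1+3\varepsilon$ of its horizontal midline, and its core lies within distance $3\varepsilon$. Let $D$ be the length of the section of the core along the midline. Both long edges of the core lie over a common interval of length at least $D-C\varepsilon$.

Place cuts across the cell, and give each an interval of length $2(1+3\varepsilon)\sec\alpha$, centred where it crosses the midline. Both its rods lie over this interval. If these intervals are disjoint and lie in the common interval, the history is admissible.

Each such cut has length at most $2(1+3\varepsilon)\sec\alpha$, and its junction angles differ from $\alpha$ by $O(\varepsilon)$. There are at most $D/2$ cuts, and $\varepsilon D=O(1)$. Rescaling the positions therefore gives
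$$Z_s(c)\ge c_0\,e^{-\tau\operatorname{per}(c)}\,\Xi_s\Big(\frac{D-C\varepsilon}{1+3\varepsilon}\Big).$$
The density of $\mu_\tau$ decreases in $\sigma$. Replacing $\Xi_s$ by $\Xi_\tau$ thus costs at most the bounded factor $(\tau/s)^{D/2}$. By Lemma 4.1,
$$Z_s(c)\ge c_0\,e^{q(\tau)D-\tau\operatorname{per}(c)}.$$

For the remaining cells, use $Z_s(c)\ge z\,e^{-\tau\operatorname{per}(c)}$. The lengths $D$ add up to $|W_n|/2+O(n)$. The perimeters add up to $2L+\operatorname{per}(W_n)$. Inserting these bounds into (4.4) gives
$$\log Z_t(W_n)\ge f(\tau)|W_n|-Cn\log n .$$

*Step 3: The critical point.* The inequality $f(s)>0$ means that $q(s)>2s+\beta$. By (2.5), this is equivalent to
$$z\int_0^s\phi(2s+2\beta+2\sigma)\,d\sigma>2s+\beta .$$
Hence $p>0$ exactly when $z>z_c$.

Let $\beta>0$ and $z=z_c$. By continuity, the maximum of $f$ on $[0,t]$ is zero. It is attained at a positive age, since $f(0)<0$. At that age, (2.5) gives $\partial_zq>0$. So $p$ has a positive right derivative at $z_c$. ∎

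### 4.4. The empty phase

We use the following observation twice. Number the cuts of a STIT process chronologically. Given the past and the mother $c$, the next line has the law $\Lambda/\operatorname{per}(c)$ on the lines hitting $c$. Suppose that a certain property of a cut always has conditional probability at most $\kappa$. A union bound then gives
$$\mathbf\Pi_{W_n,t}(\text{at least }j\text{ of the first }k\text{ cuts have the property})\le2^k\kappa^j. \tag{4.5}$$

*Proof of Theorem 3.2(a).* Applying Theorem 3.1 at $z$ and at $z_c$ gives $\int(z_c/z)^N\,d\mathbf G_n\le e^{Cn}$. Here we use the lower bound $Z_t(W_n)\ge ze^{-t\operatorname{per}(W_n)}$. So there is a constant $A$ such that $N\le An$ with high probability. On this event, $d\mathbf G_n/d\mathbf\Pi_{W_n,t}\le e^{Cn}$.

Suppose in addition that the total length of the cuts exceeds $\varepsilon n^2$. Then at least $\delta n$ cuts have length at least $\delta n$, where $\delta>0$ depends only on $\varepsilon$, $A$ and $W$.

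Fix $\eta>0$. At most $|W|/\eta$ cuts have two daughters of area greater than $\eta n^2$. Every other long cut has a daughter that extends at most $2\eta n/\delta$ behind it. The lines with this property have measure at most $4\pi\eta n/\delta$, while the mother has perimeter at least $2\delta n$.

By (4.5), the event under consideration has STIT probability at most $2^{An}(2\pi\eta/\delta^2)^{\delta n/2}$. For small $\eta$, this is $o(e^{-Cn})$.

Under $\mathbf G_n$, the number and the total length of the cuts are therefore $o(n^2)$ in probability. So is the area of their $R$-neighbourhood, for each fixed $R$. ∎

### 4.5. The skeleton

From now on, $z>z_c$. Following [9], we call a cut *blocking* if it is the host of another cut.

**Lemma 4.5.** *Under $\mathbf G_n$, the number $B_n$ of blocking cuts is $o(n^2)$ in probability.*

*Proof.* By (4.3) and Theorem 3.1, the final cores have total area at most $n^{3/2}$ with high probability. We work on this event.

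Call a cell *fat* if its core has area at least two. The mother of a blocking cut is fat, because one base of the trapezoid contains a rod and so has length at least two. Every ancestor of a fat cell is fat.

Suppose that $B_n\ge\varepsilon n^2$. The fat cells that are divided are the inner nodes of a binary tree with more than $\varepsilon n^2$ leaves. These leaves have disjoint interiors. We discard three kinds of leaves:

- fat leaves, which are final, so that there are at most $n^{3/2}$ of them;
- leaves of area greater than $4|W|/\varepsilon$, of which there are at most $\varepsilon n^2/4$;
- leaves containing a final core of area greater than $n^{-1/4}$, of which there are at most $n^{7/4}$.

For large $n$, at least $\varepsilon n^2/2$ leaves remain. By (2.3), each contains at most $r$ final cells, where $r$ depends only on $\varepsilon$ and $W$. A line of descent from its fat mother, through the leaf, to a final cell thus has at most $r$ steps. In one of these steps, the core area is multiplied by a factor of at most $\eta_n=n^{-1/(4r)}$.

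Call a cut *lopsided* if its mother's core has positive area, and some daughter has a nonempty core of at most $\eta_n$ times that area. Each cut is counted for at most two leaves. So at least $\varepsilon n^2/4$ cuts are lopsided.

A half-plane that reaches a depth $d$ into a convex set $K$ contains at least the fraction $(d/\operatorname{diam}K)^2$ of its area. This is seen by contracting $K$ towards an extreme point in the half-plane. The lopsided lines of a mother $c$ therefore have measure at most
$$2\pi\sqrt{\eta_n}\operatorname{diam}K(c)\le\pi\sqrt{\eta_n}\operatorname{per}(c).$$
Admissible histories have at most $Cn^2$ cuts. By (4.5), our event has STIT probability at most $2^{Cn^2}(\pi\sqrt{\eta_n})^{\varepsilon n^2/4}$. Since $d\mathbf G_n/d\mathbf\Pi_{W_n,t}\le e^{Cn^2}$ and $\eta_n\to0$, its $\mathbf G_n$-probability tends to zero. ∎

Choose numbers $M_n\to\infty$ so slowly that $M_n^2B_n=o(n^2)$ in probability. The *skeleton* of a history consists of the cuts that are blocking or longer than $M_n$.

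The skeleton contains the hosts of its cuts, so it is itself an admissible history. Its final cells are called *skeleton cells*. By (2.3), all cuts together have length at most $|W_n|$. The number $k$ of skeleton cuts is therefore at most $B_n+|W_n|/M_n$, which is $o(n^2)$ in probability.

The other cuts are disjoint chords of the skeleton cells, each younger than its two hosts. Conversely, adding such chords to a skeleton gives a history. The measure $\mathbf M$ factorises accordingly.

With $F$ running over all sides of all skeleton cells, define
$$\mathcal D=p\Big(|W_n|-\sum_F|e_F|\Big)+\sum_F\big(p-f(\sigma_F)\big)|e_F|+\sum_F\sigma_F\big(|F|-|e_F|\big). \tag{4.6}$$
All three terms are nonnegative.

**Lemma 4.6.** *Under $\mathbf G_n$, we have $\mathcal D=o(n^2)$ in probability.*

*Proof.* For the skeleton,
$$t\operatorname{per}(W_n)+\sum_{\rm cuts}(2\sigma+\beta)\ell=\sum_F(\sigma_F+\tfrac12\beta)|F|-\tfrac12\beta\operatorname{per}(W_n).$$
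Integrate out the remaining cuts by applying Proposition 4.4 in each skeleton cell. The $\mathbf M$-density of the skeleton is then at most
$$\frac{z^{k+1}e^{Cn}}{Z_t(W_n)}\exp\sum_F\Big[\tfrac12q(\sigma_F)|e_F|-(\sigma_F+\tfrac12\beta)|F|\Big]\le z^k\,e^{Cn\log n-\mathcal D}.$$
The inequality uses (2.6), (4.6) and Theorem 3.1.

By (2.3), the cells of an admissible history always have total perimeter at most $2|W_n|$. The admissible histories with $k$ cuts thus have $\mathbf M$-measure at most $(2t|W_n|)^k/k!$. Consequently,
$$\mathbf G_n\big(k\le\varepsilon n^2,\ \mathcal D\ge\eta n^2\big)\le e^{Cn\log n-\eta n^2}\sum_{k\le\varepsilon n^2}\frac{(Cn^2)^k}{k!}.$$
For given $\eta>0$, the right-hand side tends to zero if $\varepsilon$ is small enough. ∎

We now realise all histories and all points $X_n$ on one probability space.

**Lemma 4.7.** *Every subsequence has a further subsequence along which the following statements hold almost surely.*

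(i) *Eventually, no skeleton cut of length at most $M_n$ comes within distance $3M_n$ of $X_n$.*

(ii) *The skeletons shifted by $-X_n$ are relatively compact. Each limit point is a family of parallel lines with spacing two and age $\tau$. Any two neighbouring lines are limits of two sides of one skeleton cell, and the core edges of these two sides converge to the midline.*

*Proof.* The neighbourhood in (i) has area at most $CM_n^2B_n$. So it contains $X_n$ with probability tending to zero.

For (ii), regard $\mathcal D$ as the total mass of a measure on $W_n$. This measure has density $p$ outside the rectangles $Q_F$, density $p-f(\sigma_F)$ on $Q_F$, and linear density $\sigma_F$ on $F\setminus Q_F$. By Lemma 4.6, its mass in a ball of fixed radius around $X_n$ tends to zero in probability.

There are $4k+O(1)=o(n^2)$ rectangles. With high probability, such a ball therefore meets neither $\partial W_n$ nor an end of a rectangle, by which we mean one of its two unit sides perpendicular to $F$. Pass to a subsequence along which these statements hold almost surely for all radii. Then shift by $-X_n$.

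The rectangles meeting a fixed ball have disjoint interiors, and both their ends go to infinity. Their number is thus bounded. Along subsequences, they converge to strips of width one with disjoint interiors. By the first term of (4.6), these strips cover the plane. They are therefore parallel and contiguous. By the second term and Lemma 2.3, their ages converge to $\tau$.

Each of these rectangles borders a skeleton cut. Since $\tau>0$, the third term of (4.6) forces the opposite side of this cut to carry a rectangle near the origin as well. The strips thus come in pairs, each pair sharing the limit of one cut. These limiting lines have spacing two.

Between two neighbouring lines, the core edges of two rectangles converge to the midline. Distinct cores are at distance at least two, so these edges belong to one skeleton cell. By convexity, that cell locally fills the region between the two cuts. In particular, there are no further skeleton cuts near the origin. ∎

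### 4.6. The striped states

*Proof of Theorem 3.2(b).* Fix a realisation of the skeletons and the points $X_n$ as in Lemma 4.7, and shift by $-X_n$. Take a subsequence along which the skeletons converge, say to the lines of $\mathbf S_{\theta,y}$. We show that the conditional law of the whole history converges to $\mathbf S_{\theta,y}$.

*Step 1: The conditional law.* Given the skeleton, the other cuts form a conditioned Poisson process. Its points are the chords of skeleton cells that have length at most $M_n$ and are younger than their hosts. Its intensity is
$$z\,e^{-(2\sigma+\beta)\ell-V(\alpha_1)-V(\alpha_2)}\,\Lambda(dH)\,d\sigma. \tag{4.7}$$
There are two conditions. The chords must be disjoint and give an admissible history, and every skeleton cut of length at most $M_n$ must be blocking.

The first condition is preserved when a chord is deleted, by Remark 2.2(a). A chord with a rod that meets a fixed ball lies within distance $3M_n$ of the origin, for large $n$. By Lemma 4.7(i), the second condition does not involve such chords. The Mecke formula therefore bounds their intensity measure by (4.7).

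*Step 2: Localisation.* Fix one of the limiting strips and a large number $R$. Measure abscissae along the strip, and consider the corresponding skeleton cell. Call a chord *inner* if it joins the two long sides and both its rods lie over $[-R,R]$.

Suppose that a chord has a rod of length at most $R/4$ on one of the two core edges, and that this rod reaches over $[-R/2,R/2]$. For large $n$ the chord is then inner, because the two edges converge to the same line.

Consider the chords that are not inner but have a rod on these edges reaching over $[-R/2,R/2]$. By Step 1 and (2.1), their expected number is, for large $n$, at most
$$C\int(R+2\sec\alpha)\,\mathbf 1\{\sec\alpha>R/8\}\cos\alpha\,d\alpha\le C/R. \tag{4.8}$$

Suppose there are none, and condition on all chords that are not inner. The middle part of the strip then lies in a single cell, whose two long core edges extend over $[-R/2,R/2]$. Let $(a,b)$ be the part of $(-R,R)$ over which both edges extend.

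The inner chords in this cell form a Poisson process with intensity (4.7), conditioned on their rods being disjoint and contained in these two edges. Their number and their angles are bounded in terms of $R$.

As $n\to\infty$, both edges converge to the midline, and the ages of both hosts converge to $\tau$. In the coordinates $(x,\alpha,\sigma)$, the unnormalised density therefore converges in $L^1$ to that of the hard-rod gas in $(a,b)$ with marks $\mu_\tau$. The convergence is uniform in $a$ and $b$. The normalising constants are at least one, so the total variation distance between the two laws tends to zero.

*Step 3: Removing the cutoff.* Apply Step 2 simultaneously to the finitely many strips that meet a given ball. They belong to different skeleton cells, so their inner chords are conditionally independent. Let first $n\to\infty$ and then $R\to\infty$. By (4.8) and Lemma 4.1, the cuts meeting the ball converge in law to those of $\mathbf S_{\theta,y}$.

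*Step 4: Conclusion.* The family $\{\mathbf S_{\theta,y}\}$ is compact. We have shown that the distance between this family and the conditional law, given the skeleton and $X_n$, tends to zero in probability. Hence $(\mathbf P_n)$ is relatively compact, and its limit points are mixtures of the states $\mathbf S_{\theta,y}$.

Every limit point is translation invariant, because $X_n$ is uniform in $W_n$. The pair $(\theta,y)$ can be read off from the infinite lines of the configuration. So, given $\theta$, the variable $y$ is uniform. ∎

### 4.7. The division kernel

*Proof of Corollary 3.3.* The weight $w$ is multiplicative over cuts and final cells. Given the history up to time $u$, the cells $c$ present at that time therefore evolve independently, with laws $\mathbf G_{c,s}$, where $s=t-u$.

Under $\mathbf G_{c,s}$, the cell survives for a time $v$ with probability
$$e^{-v\operatorname{per}(c)}\,\frac{Z_{s-v}(c)}{Z_s(c)} .$$
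Its first cut has the law
$$e^{-v\operatorname{per}(c)}\,e^{-\beta\ell-V(\alpha_1)-V(\alpha_2)}\,\frac{Z_{s-v}(c^+)\,Z_{s-v}(c^-)}{Z_s(c)}\,\Lambda(dH)\,dv .$$
The quotient of these two expressions is the rate (3.2) at time $u+v$.

Now consider $\mathbf S_{\theta,y}$ at a time $u$ with $s=t-u<\tau$. Rods older than $s$ occur with positive density. The cells at time $u$ are thus bounded trapezoids, whose cores are the intervals between consecutive old rods.

Given the old rods, the product form of the renewal density shows that the younger rods form independent hard-rod gases in these intervals, with marks $\mu_s$. By Remark 2.2(b), a history in such a trapezoid $c$ is admissible exactly when its cuts cross the strip and have disjoint rods in the core. By (2.2), the hard-rod gas is therefore $\mathbf G_{c,s}$. So the division rates are again given by (3.2).

Finally, $\mathbf S_{\theta,y}$ has no cut older than $\tau$, and $\tau=s^*$ when $t>s^*$. Different pairs $(\theta,y)$ give different families of lines, so the corresponding states are mutually singular. ∎
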